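\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On radicals of monomial ideals and direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Herzog, Takayama and Terai on the radical of a monomial ideal
$I\subset S$ is given a short proof, in which $S/\sqrt I$ appears as a subring
and direct summand of $S/I$.
\end{abstract}

\maketitle

\section{Introduction}

Taking radicals can destroy good homological behaviour. In positive
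characteristic, for instance, the ideal of the monomial smooth rational quartic
in $\mathbb P^3$ is the radical of a complete intersection, although it is not
Cohen-Macaulay (Hartshorne \cite{Ha}). Monomial ideals behave much better.
Herzog, Takayama and Terai \cite[Theorem 2.6]{HTT} showed that for a monomial
ideal $I$ in a polynomial ring $S$, seven properties pass from $S/I$ to
$S/\sqrt I$. Their proof uses polarization and localization, Takayama's
extension of Hochster's formula for local cohomology, and Schenzel's theorem
that generalized Cohen-Macaulay Stanley-Reisner rings are Buchsbaum. Yanagawa
\cite{Y} extended parts of the result to normal semigroup rings. Ene and Okazaki
\cite{EO} replaced polarization by an exact functor on multigraded modules. They
reach the (sequentially) Cohen-Macaulay property by studying its effect on Betti
numbers and associated primes. For the generalized Cohen-Macaulay and Buchsbaum
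properties they prove a comparison theorem for Ext modules, and then apply local
duality and a version of Schenzel's theorem for squarefree modules.

In this note we prove all seven statements without polarization, simplicial
homology, Ext modules or any form of Schenzel's theorem. The point is to regard
$S/\sqrt I$ as a \emph{subring} of $S/I$. For large $q$ it is the subalgebra
generated by the $q$th powers of the variables, and this finite extension splits
for reasons of degree. Hence its local cohomology embeds into that of $S/I$, and
the Buchsbaum property descends straight from the definition.

The closest earlier work is \cite{EO}. On the modules to which we apply it, the
Veronese functor below is isomorphic to the functor of Ene and Okazaki.
Lemma~\ref{split}(b) corresponds to their Proposition~1.2, and we follow their
Section~1 in applying the functor to resolutions and filtrations. What we add to
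their approach is the splitting. Such splittings are themselves a known tool.
That local cohomology embeds along a split extension goes back to Hochster and
Roberts \cite{HR}. The splitting of $x_i\mapsto x_i^q$ is used by Singh and
Walther \cite[Example 2.2]{SW} for Stanley-Reisner rings, by Monta\~no and
N\'u\~nez-Betancourt \cite{MN} for symbolic powers, and by Lewis \cite{L} for
rational powers. The relation to a depth formula of Hochster is explained in
Remark~\ref{others}. No result of these papers is needed in the proof, which
relies only on textbook facts.

\section{The splitting}

Throughout, $S=K[x_1,\ldots,x_n]$ for an arbitrary field $K$,
$\mm=(x_1,\ldots,x_n)$, and multigraded means $\ZZ^n$-graded. Vectors are
compared componentwise. For $a\in\NN^n$ we put $|a|=\sum_i a_i$, and we let
$\bar a$ be the vector with entries $\min\{a_i,1\}$. If $J$ is a monomial ideal,
$t(J)$ denotes the exponent vector of the least common multiple of its minimal
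monomial generators. As $x^a$ runs through these generators, the monomials
$x^{\bar a}$ generate $\sqrt J$.

Given an integer $q\geq1$, let $\varphi\colon S\to S$ be the $K$-algebra map
with $\varphi(x_i)=x_i^q$. For a multigraded $S$-module $M$, we write
$\varphi_*M$ for $M$ with $f\in S$ acting as $\varphi(f)$, and consider the
submodule
\[
M'=\bigoplus_{a\in\ZZ^n}M_{qa}\ \subset\ \varphi_*M,
\]
multigraded by $(M')_a=M_{qa}$. The functor $M\mapsto M'$ is exact, since
exactness can be checked degree by degree. We identify $S$ with $S'$ by means of
$\varphi$. For a monomial ideal $J$, this identifies $J'$ with the monomial
ideal $\varphi^{-1}(J)$.

\begin{Lemma}\label{split}
{\rm (a)} $M'$ is a direct summand of $\varphi_*M$.

{\rm (b)} If $J$ is a monomial ideal and no entry of $t(J)$ exceeds $q$, then
$J'=\sqrt J$.
\end{Lemma}

\begin{proof}
(a) The sum of the $M_b$ with $b\notin q\ZZ^n$ is stable under multiplication by
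each $x_i^q$, so it is a complement.

(b) A minimal generator $x^b$ of $J$ has $b_i\leq q$ for all $i$. Thus $x^b$
divides $x^{qa}$ if and only if $x^{\bar b}$ divides $x^a$.
\end{proof}

\begin{Corollary}\label{cohomology}
Let $J\subset L\subset S$ be monomial ideals, where $L=S$ is allowed. For every
$i$ there is an injective $K$-linear map
\[
H^i_\mm(\sqrt L/\sqrt J)\longrightarrow H^i_\mm(L/J).
\]
In particular, if $L/J$ is Cohen-Macaulay of dimension $d$, then
$\sqrt L/\sqrt J$ is zero or Cohen-Macaulay of dimension $d$.
\end{Corollary}

\begin{proof}
Put $M=L/J$ and take $q$ large. By the lemma, $\sqrt L/\sqrt J\cong M'$ is a
direct summand of $\varphi_*M$. The modules $\varphi_*M$ and $M$ have the same
\v Cech complex over $K$, because inverting $x_i^q$ is the same as inverting
$x_i$. This gives the injection. The last assertion follows, since a nonzero
finitely generated graded module is Cohen-Macaulay of dimension $d$ exactly when
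its $i$th local cohomology vanishes for all $i\neq d$; see
\cite[Theorem 3.5.7]{BH}.
\end{proof}

Next we fix the meaning of the properties occurring in the theorem.

\begin{Definition}
Let $I\neq S$ be a monomial ideal and $d=\dim S/I$. The ring $S/I$ is
\begin{enumerate}
\item[(a)] \emph{sequentially Cohen-Macaulay}, if there are graded ideals
$I=I_0\subsetneq\cdots\subsetneq I_r=S$ such that the modules $I_j/I_{j-1}$ are
Cohen-Macaulay of strictly increasing dimensions;
\item[(b)] \emph{generalized Cohen-Macaulay}, if $\dim_KH^i_\mm(S/I)<\infty$ for
all $i<d$;
\item[(c)] \emph{Buchsbaum}, if every system of parameters $f_1,\ldots,f_d$ of
$(S/I)_\mm$ satisfies
$\mm\,((f_1,\ldots,f_{j-1}):f_j)\subset(f_1,\ldots,f_{j-1})$ for all $j$, see
\cite[Chapter I]{SV};
\item[(d)] \emph{clean}, if there are ideals
$I=I_0\subsetneq\cdots\subsetneq I_r=S$ and monomials $u_j$ such that
$I_j=(I_{j-1},u_j)$ and each $I_{j-1}:u_j$ is a minimal prime of $I$.
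\end{enumerate}
\end{Definition}

The remaining properties are read off from the minimal multigraded free
resolution $\FF$ of $S/I$; see \cite[Sections 3.3 and 3.6]{BH}. If $S/I$ is
Cohen-Macaulay of codimension $c$, then $\FF$ has length $c$. In this case $S/I$
is \emph{Gorenstein} if $F_c$ has rank one, and \emph{level} if $|b|$ is the
same for all summands $S(-b)$ of $F_c$. Its $a$-invariant is the largest of the
numbers $|b|-n$. As in \cite{HTT}, the $a$-invariant is called \emph{maximal} if
it equals $|t(I)|-n$.

For any monomial ideal $I$, the complex $\FF$ is a direct summand of every
multigraded free resolution of $S/I$. One of these is the Taylor resolution
\cite[Exercise 17.11]{E}, whose shifts are the exponent vectors of least common
multiples of minimal generators of $I$. Therefore
\begin{equation}\label{taylor}
0\leq b\leq t(I)\quad\text{for each summand $S(-b)$ occurring in $\FF$.}
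\end{equation}

\begin{Theorem}[Herzog, Takayama and Terai \cite{HTT}]\label{main}
For a monomial ideal $I\neq S$, each of the following properties passes from
$S/I$ to $S/\sqrt I$: being
{\rm (i)} Cohen-Macaulay,
{\rm (ii)} Gorenstein,
{\rm (iii)} sequentially Cohen-Macaulay,
{\rm (iv)} generalized Cohen-Macaulay,
{\rm (v)} Buchsbaum,
{\rm (vi)} clean,
{\rm (vii)} level with maximal $a$-invariant.
\end{Theorem}

\begin{proof}
The ideals $I$ and $\sqrt I$ have the same minimal primes, so both rings have
the same dimension $d$. Put $t=t(I)$, and fix $q\geq 1$ with $q\geq t_i$ for all
$i$.

\medskip
Proof of (i) and (iv): Apply Corollary~\ref{cohomology} with $J=I$ and $L=S$.

\medskip
Proof of (ii) and (vii): Since $S(-b)\cong(x^b)$, Lemma~\ref{split}(b) gives
$S(-b)'\cong S(-\bar b)$ for $0\leq b\leq t$. Hence, by \eqref{taylor}, $\FF'$
is a multigraded free resolution of $(S/I)'=S/\sqrt I$ with the same ranks as
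$\FF$. The minimal resolution $\GG$ of $S/\sqrt I$ is a direct summand of
$\FF'$, and by (i) it has length $c=n-d$. So if $F_c$ has rank one, then so has
$G_c$. This proves (ii).

In case (vii), every summand $S(-b)$ of $F_c$ has $|b|=|t|$, and \eqref{taylor}
forces $b=t$. Thus $G_c$ is a nonzero sum of copies of $S(-\bar t\,)$, and
$S/\sqrt I$ is level with $a$-invariant $|\bar t\,|-n$. This is maximal, because
$\bar t\leq t(\sqrt I)$ by \eqref{taylor} applied to $\sqrt I$, while
$t(\sqrt I)\leq\bar t$ by the description of the generators of $\sqrt I$.

\medskip
Proof of (iii): Take a chain $(I_j)$ as in the definition, and put
$d_j=\dim I_j/I_{j-1}$. We first check that $I_j$ is a monomial ideal for
$j\geq 1$. The module $I_j/I$ has dimension $d_j$. All associated primes of
$S/I_j$ have dimension $>d_j$, since the Cohen-Macaulay modules $I_k/I_{k-1}$
with $k>j$ are unmixed. Hence $f\in I_j$ if and only if
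$\dim S/(I:f)\leq d_j$. Now write $I=\bigcap_lQ_l$ with monomial primary ideals
$Q_l$. As $\sqrt{I:f}=\bigcap_{f\notin Q_l}\sqrt{Q_l}$, the ideal $I_j$ is the
intersection of those $Q_l$ with $\dim S/Q_l>d_j$, and so it is monomial.

By Corollary~\ref{cohomology}, each $\sqrt{I_j}/\sqrt{I_{j-1}}$ is zero or
Cohen-Macaulay of dimension $d_j$. After deleting repetitions, the ideals
$\sqrt{I_j}$ form the required chain.

\medskip
Proof of (v): By Lemma~\ref{split}, $\varphi$ induces an injective ring map
$S/\sqrt I\to S/I$ which splits as a map of $S/\sqrt I$-modules. It is finite,
and $\mm/I$ is the only prime lying over $\mm/\sqrt I$, since such a prime
contains all $x_i^q$. Localizing, we get a finite split extension of local rings
\[
A=(S/\sqrt I)_\mm\ \subset\ B=(S/I)_\mm .
\]
Finiteness shows that a system of parameters $f_1,\ldots,f_d$ of $A$ is also one
of $B$. The splitting shows that $\fa B\cap A=\fa$ for every ideal $\fa$ of $A$.
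With $\fa=(f_1,\ldots,f_{j-1})A$, the Buchsbaum property of $B$ gives
\[
\mm_A(\fa:_Af_j)\ \subset\ \mm_B(\fa B:_Bf_j)\cap A\ \subset\ \fa B\cap A=\fa .
\]

\medskip
Proof of (vi): Let $J\subset(J,x^a)$ be one step of a clean chain for $I$, and
put $P=J:x^a$ and $v=x^{\bar a}$. Then $\sqrt{(J,x^a)}=(\sqrt J,v)$, and the
inclusions $x^aP\subset J\subset P$ yield $vP\subset\sqrt J\subset P$. If
$v\in P$, then $v^2\in\sqrt J$, so that $(\sqrt J,v)=\sqrt J$. If $v\notin P$,
then
\[
P\ \subset\ \sqrt J:v\ \subset\ P:v=P.
\]
Thus taking radicals and deleting repetitions produces a clean chain for
$\sqrt I$.
\end{proof}

\begin{Remark}\label{others}
The complement in Lemma~\ref{split}(a) records what is lost in passing to the
radical. Let $q$ be as in the proof above, and sort the monomials by their
exponents modulo $q$. Then $\varphi_*(S/I)$ becomes the direct sum of the cyclic
modules generated by the $x^b$ with $0\leq b_i<q$ for all $i$. The annihilator
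of $x^b$ is $\varphi^{-1}(I:x^b)$, and $t(I:x^b)\leq t(I)$. So
Lemma~\ref{split}(b) gives
\[
\varphi_*(S/I)\ \cong\ \bigoplus_{0\leq b_1,\ldots,b_n<q}S/\sqrt{I:x^b}.
\]
Taking local cohomology, we see that $\depth S/I$ is the least depth of a
nonzero summand. This is Hochster's description of the depth by associated
radicals \cite[Section 7]{Ho}, which already implies part (i) of the theorem. We
claim no priority for this formula or for the decomposition behind it.
\end{Remark}

\end{document}
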